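\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{Stochastic Set Cover with Few Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every edge of a known $n$-vertex hypergraph is realized independently with probability $p$. An algorithm can query whether an edge is realized, and it must output a small set of vertices that meets all realized edges. This is the stochastic set cover problem, with vertices as sets and edges as elements. For unweighted graphs, a line of work begun by Behnezhad, Blum, and Derakhshan recently led to a $(1+\eps)$-approximation with $O_\eps(n/p)$ non-adaptive queries. We determine how far this guarantee extends.
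\begin{itemize}
\item For \textbf{general set cover}, the optimal ratio is $2$. A known argument gives ratio $2+\eps$ with $O_\eps(n/p)$ non-adaptive queries. We prove that ratio $2-\eps$ needs $2^{\Omega_\eps(\log^{4/3}n)}/p$ queries, even if they are adaptive.
\item For \textbf{edges of size at most $f$}, we give a $(1+\eps)$-approximation with $(\frac{\log f}{\eps})^{O(f)}/p$ non-adaptive queries per vertex. The dependence on $p$ is optimal, and a factor exponential in $f$ is needed for every ratio below $2$.
\item With \textbf{vertex weights}, the guarantee fails already on graphs. For an absolute constant $\eps_0>0$ and $p=1/2$, ratio $1+\eps_0$ needs $n^{1+\Omega(1/\log\log n)}$ non-adaptive queries.
\end{itemize}
\end{abstract}

\section{Introduction}

In the \emph{stochastic set cover} problem, the input is a hypergraph $G=(V,E)$ on $n$ vertices and a number $p\in(0,1]$. A hidden set $E_p$ of \emph{realized} edges contains each edge independently with probability $p$. A \emph{query} to an edge reveals whether it lies in $E_p$. After few queries, the algorithm has to output a set of vertices that meets every edge of $E_p$ and is, in expectation, nearly as small as possible. The \emph{rank} of $G$ is the largest size of an edge. Rank two is the stochastic vertex cover problem.

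Much of the work in this model concerns packing problems, and matchings in particular \cite{Blum,AKL,YM,BDH}. A $(1-\eps)$-approximate matching can be found with $\poly(1/\eps)/p$ non-adaptive queries per vertex \cite{Beh}, and $O_{\eps,p}(1)$ queries per vertex suffice for weighted matching \cite{BD}.

Behnezhad, Blum, and Derakhshan \cite{BBD} brought covering problems into the model. They obtained a $(2+\eps)$-approximate vertex cover with $O_\eps(1/p)$ queries per vertex, and better ratios on bipartite graphs. They also showed that every constant ratio needs $\Omega(n/p)$ queries. Derakhshan, Durvasula, and Haghtalab \cite{DDH} reached ratio $3/2+\eps$ with $O_\eps(n/p)$ queries. Derakhshan, Saneian, and Xun \cite{DSX} reached $1+\eps$ with a number of queries governed by the density of Ruzsa--Szemer\'edi graphs. Finally, van den Brand et al.\ \cite{vdB} reached $1+\eps$ with $O_\eps(n/p)$ queries.

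These results are about one covering problem, unweighted vertex cover in graphs. One argument from this literature applies much more widely \cite{DDH}: draw a simulated realization, buy its optimal cover, and query the edges that this cover misses. It gives ratio $2+\eps$ with $O_\eps(n/p)$ queries on every hypergraph, even with vertex weights (see Proposition~\ref{prop:two}). On graphs, the factor $2$ turned out to be avoidable.

\begin{question}\label{q}
Which covering problems have a $(1+\eps)$-approximation with few queries? Can the factor $2$ be improved for set cover?
\end{question}

\subsection{Our Results}

Our first result answers the second half of Question~\ref{q}.

\begin{result}[see Theorem~\ref{thm:setcover}]\label{res:setcover}
For every $\eps>0$ and $p\le 1/2$, a $(2-\eps)$-approximation for unweighted stochastic set cover needs $2^{\Omega_\eps(\log^{4/3}n)}/p$ queries, even adaptively.
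\end{result}

Thus the ratio that one round of $O(n/p)$ queries achieves cannot be improved by $\poly(n/p)$ fully adaptive queries. The bound is unconditional and allows unlimited computation.

The answer changes when the rank is bounded.

\begin{result}[see Theorem~\ref{thm:rank}]\label{res:rank}
Every unweighted hypergraph of rank $f$ has a $(1+\eps)$-approximation with $(\frac{\log f}{\eps})^{O(f)}/p$ non-adaptive queries per vertex.
\end{result}

For $f=2$ this recovers the $O_\eps(n/p)$ bound of \cite{vdB}. For $f\ge3$ we know of no earlier $(1+\eps)$-approximation with $O_{\eps,f}(n/p)$ queries. The dependence on $p$ is optimal by \cite{BBD}. The dependence on $f$ is nearly optimal: by Theorem~\ref{thm:ranklb}, if $Kn/p$ non-adaptive queries give a fixed ratio $\alpha\in(1,2)$ for all $n$ and $p$, then
\[
K=\Omega_\alpha\left(\frac1f\Big(\frac{\alpha^2}{4(\alpha-1)}\Big)^f\right).
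\]
The base exceeds $1$ for every such $\alpha$. So the best $K$ lies between $2^{\Omega(f)}$ and $2^{O(f\log\log f)}$. Our method also shows that $\poly(1/p)$ queries per vertex give additive error $\eps n$ at any rank (Theorem~\ref{thm:additive}).

By analogy with matching, one might expect Result~\ref{res:rank} to allow weights. It does not.

\begin{result}[see Theorem~\ref{thm:weighted}]\label{res:weighted}
There is a constant $\eps_0>0$ such that a $(1+\eps_0)$-approximation for vertex-weighted stochastic vertex cover needs $n^{1+\Omega(1/\log\log n)}$ non-adaptive queries, even on simple graphs with $p=1/2$.
\end{result}

All our bounds concern the number of queries. We do not claim polynomial running time; for $p=1$, the approximation in Result~\ref{res:rank} is already NP-hard. We leave open the exact number of queries needed to beat ratio $2$ for set cover.

\section{Main Techniques}

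An algorithm has to cover every edge that it has not seen to be absent. So it can output a set $X$ only if it has queried the entire set $U(X)$ of edges that $X$ misses. For the optimal cover $X$ of a typical realization, $U(X)$ is small. The difficulty is that $U(X)$ changes with the realization.

\paragraph{Containers for uncovered edges.}
For bounded rank, we show that the sets $U(X)$ fit into a small family of slightly larger sets. The family has $e^{\eta\cdot\opt}$ members, where $\eta>0$ is as small as we like. For most realizations, some member is a query set that loses nothing. The cost of each fixed query set is concentrated enough for a union bound over the family, so a single member is nearly optimal in expectation.

Combining few candidate query sets with concentration is the approach of \cite{vdB} for graphs. Our candidates come from the hypergraph container method \cite{BMS,ST}. Specifically, we adapt the potential of Campos and Samotij \cite{CS}, which is the probability that a random set is independent. We count the candidates by an argument in the style of the set-pair inequality of Bollob\'as \cite{Bol}, which makes the count independent of $n$.

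\paragraph{Covers that are expensive to repair.}
For Result~\ref{res:setcover} we construct superpolynomially many sets $X_s$, each of size about $L$. Each $X_s$ misses $L$ pairwise disjoint edges, and every other $X_{s'}$ meets all of these edges. With high probability some $X_s$ covers the realization, but an algorithm cannot find it. Any $X_s$ that it does find needs about $L$ more vertices.

The two requirements on the missed edges pull against each other. Each edge has to distinguish $s$ from every $s'$, but by disjointness it typically contains only one vertex of $X_{s'}$, which carries $\log n$ bits. We meet both requirements with the point-line encoding of polynomials from low-degree testing \cite{RS}. The edge of a point $x$ is normally covered by the value of $s'$ at $x$. If $s'(x)=s(x)$, it is covered by the restriction of $s'$ to a line through $x$. A line can stand by for many points because it is needed at only a few of them at once.

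\paragraph{Weights simulate correlation.}
Ruzsa--Szemer\'edi graphs give lower bounds when correlated edges may select one of many induced matchings \cite{DDH}. For Result~\ref{res:weighted}, we make this selection with a few independent edges between heavy vertices. A PCP of proximity then forces every cheap cover to respect the selection on the light vertices.

\section{Preliminaries \& Paper Organization}

\paragraph{Notation.}
Edges are nonempty subsets of $V$. Hypergraphs may have parallel edges, which correspond to distinct elements lying in the same sets. A \emph{cover} of $E'\subseteq E$ is a vertex set meeting every edge of $E'$, and $\nu(E')$ is the least cost of a cover. Cost means cardinality unless we say that the vertices are weighted. We put $\opt:=\E[\nu(E_p)]$ and
\[
U(X):=\{e\in E: e\cap X=\emptyset\}.
\]
We write $\log$ for the logarithm in base two and $\dist$ for Hamming distance.

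As in \cite{BBD}, an $\alpha$-approximation outputs a cover of $E_p$ with probability one, and its expected cost is at most $\alpha\cdot\opt$. Algorithms may be randomized. Given the answers, any unqueried edge may be realized, so the output must cover all unqueried edges. A non-adaptive algorithm that queries $Q$ can therefore achieve exactly the cost
\[
g_Q:=\nu\big(E_p\cup(E\setminus Q)\big),
\]
which depends only on $E_p\cap Q$.

\begin{observation}\label{obs:union}
For any $\delta\in(0,1)$, with probability at least $1-\delta$ every cover $X$ of $E_p$ has $|U(X)|\le (n+\ln(1/\delta))/p$.
\end{observation}
\begin{proof}
A fixed $X$ covers $E_p$ with probability at most $e^{-p|U(X)|}$. Sum over the at most $2^n$ sets that violate the bound.
\end{proof}

\begin{observation}\label{obs:trim}
Suppose that the edges of $Q$ have size at most $f$, and let $b>0$. Then some $Q'\subseteq Q$ has maximum degree at most $f|Q|/b$ and always satisfies $g_{Q'}\le g_Q+b$.
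\end{observation}
\begin{proof}
At most $b$ vertices have degree above $f|Q|/b$ in $Q$. Remove their edges from $Q$, and add these vertices to the cover.
\end{proof}

The next two known results are used only for Theorem~\ref{thm:weighted}. A matching $M$ in a graph is \emph{induced} if no other edge has both endpoints in $V(M)$.

\begin{proposition}[Ruzsa--Szemer\'edi graphs \cite{FLN}]\label{prop:rs}
For infinitely many $N$, there is a simple $N$-vertex graph whose edges are partitioned into $N^{\Omega(1/\log\log N)}$ induced matchings of a common size $r\ge N/10$.
\end{proposition}

\begin{proposition}[PCPs of proximity \cite{BGHSV,DR}; see {\cite[Section 9]{Din}}]\label{prop:pcpp}
There is a constant $\rho_0>0$ with the following property. For every satisfiable Boolean circuit with $k$ inputs, there is a 3-CNF formula $\psi(w,y)$, of size polynomial in $k$ and the size of the circuit, such that:
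\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If the circuit accepts $w\in\{0,1\}^k$, then $\psi(w,y)$ is satisfied for some $y$.
\item For all $w$ and $y$, the fraction of violated clauses is at least $\rho_0\Delta/k$, where $\Delta$ is the distance from $w$ to the nearest accepted input.
\end{enumerate}
\end{proposition}

The 3-CNF form follows from the constraint form in \cite{Din} by replacing each constraint with a constant number of clauses.

\paragraph{Paper organization.}
Sections~\ref{sec:containers} and~\ref{sec:repair} develop our two tools. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} proves the lower bounds.

\section{Tool I: A Container Lemma for Uncovered Edges}\label{sec:containers}

The first lemma produces a small family of query sets, and the second selects one of them.

\begin{lemma}[Container Lemma]\label{lem:container}
Let $G$ have rank at most $f$, let $h,L\ge0$, and let $\gamma\in(0,1/2]$. There is a family $\cQ$ of subsets of $E$ such that:
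\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $|X|\le h$ and $|U(X)|\le L$, then $U(X)\subseteq Q$ for some $Q\in\cQ$.
\item Every $Q\in\cQ$ has $|Q|\le\gamma^{-2f}L$.
\item $|\cQ|\le e^{4\gamma h}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Selection Lemma]\label{lem:select}
Let $G$ be any hypergraph, let $\cQ$ be a nonempty family of subsets of $E$, let $X_0\subseteq V$, and let $\theta\in(0,1]$. Then
\[
\min_{Q\in\cQ}\E[g_Q]\le\E\Big[\min_{Q\in\cQ}g_Q\Big]+\theta\big(|X_0|+p|U(X_0)|\big)+\frac{\ln|\cQ|}{\theta}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:container}}

\paragraph{The construction.}
Call a vertex set \emph{sparse} if it contains at most $L$ edges. Subsets of sparse sets are sparse. Let $J$ contain each vertex independently with probability $\gamma$. For $T\subseteq V$ define
\[
F(T):=\Pr[T\cup J\text{ is sparse}],\qquad \Phi(T):=\gamma^{-|T|}F(T).
\]
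Fix a total order of the subsets of $V$ in which $\Phi$ is nondecreasing. For $I\subseteq V$, let $\sigma(I)$ be the first subset of $I$ in this order.

Call $T$ a \emph{fingerprint} if $T=\sigma(V\setminus X)$ for some $X$ with $|X|\le h$ and $|U(X)|\le L$. The family $\cQ$ consists of the sets
\[
Q_T:=\{e\in E: F(T\cup e)\ge\gamma^fF(T)\},
\]
one for each fingerprint $T$.

For the rest of the proof, fix such an $X$, and let $I:=V\setminus X$ and $T:=\sigma(I)$. The set $I$ is sparse, so $T\cup J$ is sparse whenever $J$ misses $X$. Also $\Phi(T)\le\Phi(\emptyset)\le1$. These two facts give
\begin{equation}\label{eq:F}
(1-\gamma)^h\le F(T)\le\gamma^{|T|}.
\end{equation}

\paragraph{Property (i).}
If $e\in U(X)$, then $T\cup e\subseteq I$, so $\Phi(T\cup e)\ge\Phi(T)$. Hence $F(T\cup e)\ge\gamma^{|e\setminus T|}F(T)\ge\gamma^fF(T)$, and $e\in Q_T$.

\paragraph{Property (ii).}
For $e\in Q_T$, conditioning on $e\setminus T\subseteq J$ shows that
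\[
\Pr[T\cup J\text{ is sparse and contains }e]=\gamma^{|e\setminus T|}F(T\cup e)\ge\gamma^{2f}F(T).
\]
A sparse set contains at most $L$ edges, so the left-hand sides sum to at most $L\cdot F(T)$. Since $F(T)>0$ by \eqref{eq:F}, we get $|Q_T|\le\gamma^{-2f}L$.

\paragraph{Property (iii).}
If $T\subseteq J\subseteq I$, then $T$ is also the first subset of $J$. By \eqref{eq:F},
\[
\Pr[\sigma(J)=T]\ge\gamma^{|T|}(1-\gamma)^{|X|}\ge(1-\gamma)^{2h}\ge e^{-4\gamma h}.
\]
These events are disjoint for distinct fingerprints. So there are at most $e^{4\gamma h}$ fingerprints. \qed

\subsection{Proof of Lemma~\ref{lem:select}}

Put $\Sigma:=|X_0|+p|U(X_0)|$ and partition $E$ into blocks as follows. Assign each edge that meets $X_0$ to one of its vertices in $X_0$. The edges assigned to a vertex form one block, and each edge of $U(X_0)$ forms a block by itself. The edges of a block have a common vertex, so changing the realization inside one block changes $g_Q$ by at most one.

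Fix $Q$, reveal the blocks one at a time, and let $\Delta_i$ be the differences of the Doob martingale of $g_Q$. The blocks are independent, so $|\Delta_i|\le1$. The conditional variance of $\Delta_i$ is at most $1$ for the block of a vertex, and at most $p$ for an edge of $U(X_0)$. Applying $e^x\le1+x+x^2$ for $|x|\le1$ to each difference in turn gives
\[
\E\big[e^{\theta(\E[g_Q]-g_Q)}\big]\le e^{\theta^2\Sigma}.
\]
Let $Z:=\max_{Q\in\cQ}(\E[g_Q]-g_Q)$. By Jensen's inequality, $e^{\theta\E[Z]}\le\E[e^{\theta Z}]\le|\cQ|e^{\theta^2\Sigma}$. Thus $\E[Z]\le\theta\Sigma+\ln|\cQ|/\theta$. In every outcome we have $\min_Q\E[g_Q]\le\min_Qg_Q+Z$, and taking expectations proves the lemma. \qed

\section{Tool II: Covers That Are Expensive to Repair}\label{sec:repair}

The point of the next lemma is that, over a large field, $N=|V|^{\Omega(D)}$ with $D$ arbitrary.

\begin{lemma}\label{lem:repair}
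Let $\delta\in(0,1)$, let $D\ge1$ be an integer, and let $t\ge D(D+1)/\delta$ be a power of two. Let $\F$ be a finite field containing $\F_t$. Put $L:=t^2$ and $N:=|\F|^{(D+1)(D+2)/2}$. There are a set $V$ of size at most $2L|\F|^{D+1}$, index sets $\mathcal S$ and $P$ of sizes $N$ and $L$, and subsets $X_s$ and $e_{s,x}$ of $V$ for $s\in\mathcal S$ and $x\in P$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $L\le|X_s|\le(1+\delta)L$ for every $s$.
\item For every $s$, the $L+1$ sets $X_s$ and $e_{s,x}$ $(x\in P)$ are pairwise disjoint.
\item If $s'\ne s$, then $X_{s'}$ meets $e_{s,x}$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of bivariate polynomials over $\F$ of total degree at most $D$, and let $P:=\F_t^2$. Choose $D+1$ distinct slopes in $\F_t$. A \emph{line} is a set $\ell=\{(z,az+b):z\in\F_t\}$, where $a$ is a chosen slope and $b\in\F_t$. There are $(D+1)t$ lines, and every point lies on $D+1$ of them. Fix an order of the points of each line.

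Write $s|_\ell$ for the univariate polynomial $s(z,az+b)$. We say that a univariate polynomial $g$ \emph{agrees} with $s$ at the point $(z,az+b)$ of $\ell$ if $g(z)=s|_\ell(z)$.

\paragraph{The construction.}
The set $V$ has two kinds of vertices:
\begin{itemize}[itemsep=0pt]
\item a vertex $(x,c)$ for each $x\in P$ and $c\in\F$;
\item a vertex $(\ell,j,g)$ for each line $\ell$, each $j\in\{1,\dots,D\}$, and each $g\in\F[z]$ of degree at most $D$.
\end{itemize}
There are $D(D+1)t\le\delta L$ pairs $(\ell,j)$, so $|V|\le 2L|\F|^{D+1}$. Define
\begin{align*}
X_s:={}&\{(x,s(x)):x\in P\}\cup\{(\ell,j,s|_\ell):\ell\text{ a line},\ 1\le j\le D\},\\
e_{s,x}:={}&\{(x,c):c\ne s(x)\}\\
&\cup\{(\ell,j,g): g\ne s|_\ell,\text{ and $x$ is the $j$-th point of $\ell$ at which $g$ agrees with $s$}\}.
\end{align*}

\paragraph{Property (i).}
The set $X_s$ has one vertex for each point and one for each pair $(\ell,j)$.

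\paragraph{Property (ii).}
The conditions $c\ne s(x)$ and $g\ne s|_\ell$ make $e_{s,x}$ disjoint from $X_s$. Given $s$, every vertex of $e_{s,x}$ determines $x$. So the sets $e_{s,x}$ are disjoint from each other.

\paragraph{Property (iii).}
If $s'(x)\ne s(x)$, then $(x,s'(x))$ lies in both sets. Suppose that $s'(x)=s(x)$. If $(s-s')|_\ell$ is the zero polynomial, then the linear polynomial defining $\ell$ divides $s-s'$. Since $s-s'$ is nonzero and has degree at most $D$, this happens for at most $D$ lines. Hence some line $\ell$ through $x$ has $g:=s'|_\ell\ne s|_\ell$. The polynomial $g$ agrees with $s$ at no more than $D$ points of $\ell$, and $x$ is one of them. If it is the $j$-th, then $(\ell,j,g)\in X_{s'}\cap e_{s,x}$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Each algorithm in this section queries a fixed set $Q$ and returns a minimum cover of the edges that are realized or unqueried. Its cost is $g_Q$, so we only have to choose $Q$.

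\subsection{Bounded Rank: $(1+\eps)$-Approximation with $O(1/p)$ Per-Vertex Queries}

\begin{theorem}\label{thm:rank}
For every $f\ge2$ and $\eps\in(0,1/2]$, there is $K=(\frac{\log f}{\eps})^{O(f)}$ with the following property. For every $p\in(0,1]$, every hypergraph of rank at most $f$ has an edge set $Q$ of maximum degree at most $K/p$ such that $\E[g_Q]\le(1+\eps)\opt$.
\end{theorem}

Since $\opt$ may be much smaller than $n$, we first sharpen Observation~\ref{obs:union}. Put $\Lambda:=40\log f$.

\begin{claim}\label{cl:few}
Let $G$ have rank at most $f$, and let $h\ge1$. With probability at least $1-\frac1{4h}$, every cover $X$ of $E_p$ with $|X|\le h$ has $|U(X)|\le\Lambda h/p$.
\end{claim}

\begin{proof}
Let $Z$ contain each vertex independently with probability $1/f$, independently of $E_p$. Let $\mathcal E$ be the event that $Z$ covers $E_p$ and $p|U(Z)|\ge\Lambda h/8$. Conditioning on $Z$ gives $\Pr[\mathcal E]\le e^{-\Lambda h/8}$.

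Now fix a realization that has a cover $X$ with $|X|\le h$ and $p|U(X)|>\Lambda h$. With probability at least $f^{-h}$ we have $X\subseteq Z$. Condition on this. Then $Z$ covers $E_p$ and $U(Z)\subseteq U(X)$. Each edge of $U(X)$ lies in $U(Z)$ with probability at least $(1-1/f)^f\ge1/4$. The ratio $|U(Z)|/|U(X)|$ therefore lies in $[0,1]$ and has mean at least $1/4$. So it is at least $1/8$ with probability at least $1/7$, and in that case $\mathcal E$ occurs.

It follows that such realizations have total probability at most $7f^he^{-\Lambda h/8}\le7e^{-4h}\le\frac1{4h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Write $k:=\opt$. If $k<1/2$, then $e^{-p|E|}\ge\Pr[E_p=\emptyset]>1/2$. Hence $|E|\le1/p$, and we query every edge. From now on assume $k\ge1/2$.

Call a realization \emph{$h$-good} if it has a minimum cover $X$ with $|X|\le h$ and $|U(X)|\le\Lambda h/p$. For $h\ge1$, Markov's inequality and Claim~\ref{cl:few} give
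\begin{equation}\label{eq:good}
\Pr[E_p\text{ is not $h$-good}]\le\frac kh+\frac1{4h}\le\frac{3k}{2h}.
\end{equation}
For $h=2k$ this is less than one. So there is a set $X_0$ with $|X_0|\le2k$ and $p|U(X_0)|\le2\Lambda k$.

\paragraph{The candidates.}
Set
\[
\delta:=\frac\eps6,\qquad h:=\frac k\delta,\qquad L:=\frac{\Lambda h}p,\qquad\gamma:=\frac{\delta^3}{12\Lambda},\qquad\theta:=\frac\delta{3\Lambda}.
\]
Apply Lemma~\ref{lem:container} with $h,L,\gamma$. The family is nonempty because $X_0$ satisfies the hypothesis of Property (i). Add $U(X_0)$ to every member and call the resulting family $\cQ$. Its members have at most $2\gamma^{-2f}L$ edges.

\paragraph{The approximation ratio.}
If $E_p$ is $h$-good, then it has a minimum cover $X$ with $U(X)\subseteq Q$ for some $Q\in\cQ$. This $X$ also covers $E\setminus Q$, so $g_Q=\nu(E_p)$. For every realization and every $Q\in\cQ$, the set $X_0$ covers $E\setminus Q$, so $g_Q\le\nu(E_p)+2k$. By \eqref{eq:good},
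\[
\E\Big[\min_{Q\in\cQ}g_Q\Big]\le k+\frac{3\delta}2\cdot2k=(1+3\delta)k.
\]
We have $|X_0|+p|U(X_0)|\le3\Lambda k$. Lemma~\ref{lem:select} now gives one $Q\in\cQ$ with
\[
\E[g_Q]\le(1+3\delta)k+3\theta\Lambda k+\frac{4\gamma h}\theta=(1+5\delta)k.
\]

\paragraph{The number of queries.}
Apply Observation~\ref{obs:trim} with $b=\delta k$. The expected cost becomes at most $(1+6\delta)k=(1+\eps)k$. The maximum degree is at most
\[
\frac{2f\gamma^{-2f}L}{\delta k}=\frac{2f\Lambda}{\delta^2}\Big(\frac{12\Lambda}{\delta^3}\Big)^{2f}\cdot\frac1p=\Big(\frac{\log f}\eps\Big)^{O(f)}\cdot\frac1p.\qedhere
\]
\end{proof}

\subsection{Arbitrary Rank: $(2+\eps)$-Approximation with $O(n/p)$ Queries}

The following argument is given for graphs in \cite{DDH}. We include it because it is the upper bound that Result~\ref{res:setcover} matches.

\begin{proposition}\label{prop:two}
For $\eps,p\in(0,1]$, every vertex-weighted hypergraph has a set $Q$ of at most $(n+\ln(2/\eps))/p$ edges with $\E[g_Q]\le(2+\eps)\opt$.
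\end{proposition}

\begin{proof}
Condition on the event of Observation~\ref{obs:union} with $\delta=\eps/2$. The conditional expectation of $\nu(E_p)$ is at most $\opt/(1-\eps/2)\le(1+\eps)\opt$. So some set $X_0$ of cost at most $(1+\eps)\opt$ has $|U(X_0)|\le(n+\ln(2/\eps))/p$. Let $Q:=U(X_0)$. The union of $X_0$ and a minimum cover of $E_p$ covers $E_p\cup(E\setminus Q)$.
\end{proof}

\subsection{Arbitrary Rank: Additive Error with $\poly(1/p)$ Per-Vertex Queries}

\begin{theorem}\label{thm:additive}
For $\eps\in(0,1/2]$ and $p\in(0,1]$, every hypergraph has an edge set $Q$ of maximum degree $(\frac1{\eps p})^{O(\eps^{-1}\log(1/\eps))}$ with $\E[g_Q]\le\opt+\eps n$.
\end{theorem}

\begin{proof}
Set $\delta:=\eps/6$, $L:=n/(\delta p)$, $f:=\lceil\delta^{-1}\ln(1/(\delta^2p))\rceil$, and $\gamma:=\delta^2/4$. Call an edge \emph{small} if it has at most $f$ vertices, and \emph{large} otherwise. Apply Lemma~\ref{lem:container} with $h=n$ to the hypergraph of small edges, and let $\cQ$ be the resulting family.

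By Observation~\ref{obs:union}, with probability at least $1-\delta$ a minimum cover $X$ of $E_p$ has $|U(X)|\le L$. In that case some $Q\in\cQ$ contains the small edges of $U(X)$. The large edges of $U(X)$ have a cover of size at most $2\delta n$. Indeed, picking each vertex with probability $\delta$ misses at most $Le^{-\delta f}\le\delta n$ of them in expectation, and each missed edge costs one more vertex. Since $g_Q\le n$ always, we get $\E[\min_Qg_Q]\le\opt+3\delta n$.

Lemma~\ref{lem:select} with $X_0=V$ and $\theta=\delta$ gives $Q\in\cQ$ with $\E[g_Q]\le\opt+5\delta n$. Finally, apply Observation~\ref{obs:trim} with $b=\delta n$. The maximum degree is at most $f\gamma^{-2f}/(\delta^2p)$, which has the stated order.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We state the three lower bounds first and then prove them in order. The first two use parallel edges, and the third uses a simple graph.

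\begin{theorem}\label{thm:setcover}
For every $\eps\in(0,1)$ there is $c_\eps>0$ such that the following holds for all sufficiently large $n$ and all $p\in(0,1/2]$. There is an unweighted $n$-vertex hypergraph on which no adaptive algorithm with at most $2^{c_\eps\log^{4/3}n}/p$ queries is a $(2-\eps)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:ranklb}
Fix $\alpha\in(1,2)$ and $f\ge2$. For all sufficiently large $n$, there are $p\in(0,1)$ and an unweighted $n$-vertex hypergraph of rank $f$ on which every non-adaptive $\alpha$-approximation makes, in expectation, at least
\[
\frac{(\alpha-1)(2-\alpha)}{10f}\Big(\frac{\alpha^2}{4(\alpha-1)}\Big)^f\cdot\frac np
\]
queries.
\end{theorem}

\begin{theorem}\label{thm:weighted}
There are constants $\eps_0,c>0$ such that the following holds for $p=1/2$ and infinitely many $n$. There is a simple $n$-vertex graph, with positive vertex weights within a factor $\poly(n)$ of each other, on which no non-adaptive algorithm with at most $n^{1+c/\log\log n}$ queries is a $(1+\eps_0)$-approximation.
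\end{theorem}

\subsection{Proof of Theorem~\ref{thm:setcover}}

\paragraph{The parameters.}
Let $\delta:=\eps/9$ and let $D$ be a large integer. Let $t$ be the least power of two that is at least $D(D+1)/\delta$, so $t\le4D^2/\delta$. Let $\F$ be the smallest extension of $\F_t$ with $\log|\F|\ge256D^2/\delta^3$. Take $V,L,N,X_s,e_{s,x}$ from Lemma~\ref{lem:repair}. Then
\begin{equation}\label{eq:param}
\log|V|=O_\delta(D^3),\qquad\log N\ge\frac{128D^4}{\delta^3},\qquad\kappa:=\frac{\log N}{2L}\ge\frac4\delta.
\end{equation}
We rule out algorithms with at most $q:=\lfloor N^{\delta/8}/p\rfloor$ queries. This suffices. Given $n$, take the largest $D$ with $|V|\le n$ and pad the instance with isolated vertices. By \eqref{eq:param}, $D=\Omega_\eps(\log^{1/3}n)$ and $N^{\delta/8}=2^{\Omega_\eps(\log^{4/3}n)}$. We may assume that $N^{-\delta/8}\le\delta$ and $e^{-\sqrt N}\le\delta$.

Let $M$ be the largest integer with $\rho:=(1-p)^M\ge2^{-\kappa}$. Since $p\le1/2$, we have $\rho\le2^{1-\kappa}$. Also $4^{-pM}\le\rho\le1/4$, which gives $M\ge1/p$.

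\paragraph{The instance.}
The hypergraph on $V$ has two kinds of edges.
\begin{itemize}[itemsep=0pt]
\item For each $s$ and $x$, it has a \emph{bundle} of $M$ parallel copies of $e_{s,x}$. We say that the bundle belongs to $s$. It is \emph{empty} if none of its edges is realized, which has probability $\rho$.
\item For each $Y\subseteq V$ with $|Y|\le2L$ that contains no $X_s$, it has $q+1$ parallel copies of $V\setminus Y$.
\end{itemize}
Every $X_s$ meets all edges of the second kind. By Lemma~\ref{lem:repair}, $U(X_s)$ therefore consists exactly of the $L$ bundles of $s$.

\paragraph{The optimum.}
All bundles of a given $s$ are empty with probability $\rho^L\ge N^{-1/2}$, independently for different $s$. So with probability at least $1-e^{-\sqrt N}\ge1-\delta$, some $X_s$ covers $E_p$. In every outcome, the union of two distinct sets $X_s$ and $X_{s'}$ covers all edges. Hence
\begin{equation}\label{eq:optsc}
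\opt\le(1+\delta)^2L.
\end{equation}

\paragraph{What the algorithm can find.}
Say that $s$ is \emph{opened} when the algorithm makes its $M$-th query to the bundles of $s$. At most $q/M\le N^{\delta/8}$ indices are opened. Call $s$ \emph{lucky} if at least $\lceil\delta L\rceil+1$ of its bundles are empty.

At the moment $s$ is opened, any $\lceil\delta L\rceil+1$ of its bundles together contain at least $\delta LM$ unqueried edges. Given the history, these edges are still realized independently with probability $p$. By a union bound over sets of bundles, the conditional probability that $s$ is lucky is at most
\[
2^L\rho^{\delta L}\le2^{2L-\kappa\delta L}\le2^{-\kappa\delta L/2}=N^{-\delta/4},
\]
where we used $\kappa\delta\ge4$. Now sum over the first, second, and later opened indices. With probability at least $1-N^{-\delta/8}\ge1-\delta$, no opened index is lucky.

\paragraph{The cost of the algorithm.}
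Suppose that no opened index is lucky, and let $C$ be the output, with any padding vertices removed. We claim that $|C|\ge(2-2\delta)L$. We may assume $|C|\le2L$. Then $C$ contains some $X_s$, because otherwise it would miss an unqueried copy of $V\setminus C$.

If $C$ misses a bundle of $s$, then all $M$ of its edges were queried and found absent. So the bundle is empty and $s$ is opened. As no opened index is lucky, $C$ misses at most $\lceil\delta L\rceil\le2\delta L$ bundles of $s$. By Properties (i) and (ii) of Lemma~\ref{lem:repair},
\[
|C|\ge|X_s|+(1-2\delta)L\ge(2-2\delta)L.
\]
This proves the claim, and therefore $\E|C|\ge2(1-\delta)^2L$. By \eqref{eq:optsc}, the approximation ratio is at least $2(1-\delta)^4\ge2-8\delta>2-\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:ranklb}}

Put $\delta:=(2-\alpha)/\alpha$ and $\eta:=(\alpha-1)/(2f)$. Then $1-\alpha\delta=\alpha-1$ and $1-\delta=2(\alpha-1)/\alpha$. All asymptotic notation in this proof is for $n\to\infty$.

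\paragraph{The instance.}
Take every $f$-subset of $V$ as an edge, and add $M$ parallel copies of every singleton, where
\[
M:=\left\lceil\binom nf\frac{(1-\delta)^f}{\eta\delta n}\ln\frac1{1-\delta}\right\rceil,\qquad p:=1-(1-\delta)^{1/M}.
\]
Since $M\to\infty$,
\begin{equation}\label{eq:p}
p\binom nf(1-\delta)^f=(1+o(1))\eta\delta n.
\end{equation}
Let $X$ be the set of vertices with a realized singleton. It contains each vertex independently with probability $\delta$. We can cover $E_p$ with $X$ and one vertex from each realized $f$-set that misses $X$. By \eqref{eq:p}, $\opt\le(1+\eta+o(1))\delta n$.

\paragraph{The number of queries.}
Consider an $\alpha$-approximation with query set $Q$ and output $C$. Then $C\supseteq X$, and
\[
\E\Big[1-\frac{|C|}n\Big]\ge1-\alpha\delta(1+\eta)-o(1)\ge(\alpha-1)\Big(1-\frac1{2f}\Big)-o(1).
\]
Let $e$ be a uniformly random $f$-subset of $V\setminus X$, or of $V$ if $|V\setminus X|<f$. By symmetry, $e$ is uniform over all $f$-sets. It is independent of $Q$ because the algorithm is non-adaptive. If $e$ misses $C$, then $e\in Q$. Since $|X|=(\delta+o(1))n$ with probability $1-o(1)$, Jensen's inequality gives
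\[
\frac{\E|Q|}{\binom nf}\ge\Pr[e\cap C=\emptyset]\ge\E\left[\Big(\frac{1-|C|/n}{1-\delta}\Big)^f\right]-o(1)\ge\frac12\Big(\frac{\alpha-1}{1-\delta}\Big)^f-o(1).
\]
Substituting for $\binom nf$ from \eqref{eq:p},
\[
\E|Q|\ge(1-o(1))\frac{\eta\delta}2\Big(\frac{\alpha-1}{(1-\delta)^2}\Big)^f\cdot\frac np.
\]
The base equals $\frac{\alpha^2}{4(\alpha-1)}$, and $\frac{\eta\delta}2\ge\frac{(\alpha-1)(2-\alpha)}{8f}$. \qed

\subsection{Proof of Theorem~\ref{thm:weighted}}

Take a graph from Proposition~\ref{prop:rs} and keep $2^d$ of its matchings, where $d=\Omega(\log N/\log\log N)$. Call the resulting $N$-vertex graph $R$. Index its matchings $M_a$ by \emph{addresses} $a\in\{0,1\}^d$, and let $z(a)\in\{0,1\}^{V(R)}$ be the indicator of $V(M_a)$. The matchings are edge-disjoint, so $2^dr\le N^2$. Asymptotic notation is for $N\to\infty$.

\paragraph{The formula.}
For each address $a$, form a string of length $2Nd$ by repeating every bit of $a$ exactly $N$ times and every bit of $z(a)$ exactly $d$ times. A circuit of size $\poly(N)$ accepts exactly these strings. Apply Proposition~\ref{prop:pcpp} to it, and identify the input variables that stand for copies of the same bit.

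We obtain a formula $\psi$ with $m=\poly(N)$ clauses of three literals each, with repetitions allowed. Its variables are $x_1,\dots,x_d$, the variables $z_v$ for $v\in V(R)$, and auxiliary variables, each of which we may assume occurs in a clause. With $A:=2/\rho_0$, it has two properties.
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item For every address $a$, some satisfying assignment has $x=a$ and $z=z(a)$.
\item If an assignment violates an $\eta$ fraction of the clauses, then some address $a$ satisfies
\[
\frac{\dist(x,a)}d+\frac{\dist(z,z(a))}N\le A\eta.
\]
\end{enumerate}

\paragraph{The template graph $\Gamma$.}
We use a weighted form of the standard reduction from 3-SAT to vertex cover \cite{GJ}. Put $b_\xi:=3/d$ if the variable $\xi$ is some $x_i$, put $b_\xi:=1/N$ if it is some $z_v$, and put $b_\xi:=0$ otherwise.
\begin{itemize}[itemsep=0pt]
\item A variable $\xi$ with $o_\xi$ occurrences gets two adjacent vertices, one for each of its literals. Both have weight $Ao_\xi/m+b_\xi$.
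\item A clause gets a triangle whose corners have weight $A/m$. The three corners are joined to the three literals of the clause, one each.
\item Each $v\in V(R)$ gets a vertex of weight $1/N$, joined to the positive literal $z_v$.
\end{itemize}
The edges of $R$ are not part of $\Gamma$. The graph $\Gamma$ has $n_0=\poly(N)$ vertices and total weight $O(1)$. One literal per variable and two corners per clause together weigh $c_0:=5A+4$.

\paragraph{The instance $G$.}
Let $B:=N^3n_0$ and $B':=n_0B$. We build $G$ in three steps.
\begin{enumerate}[itemsep=0pt]
\item Replace each vertex of $\Gamma$ by a \emph{cloud} of vertices that share its weight equally. The clouds of $V(R)$ have size $B'$, and the other clouds have size $B$. Replace each edge of $\Gamma$ by a complete bipartite graph between its two clouds.
\item Place $B'$ vertex-disjoint copies of $R$ on the clouds of $V(R)$, with the $i$-th copy using the $i$-th vertex of each cloud. The copies of $M_a$ form a matching $\widetilde M_a$ with $rB'$ edges.
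\item For each of the $2d$ literals $\ell$ of $x_1,\dots,x_d$, add vertices $u_\ell$ and $u'_\ell$ of weight $1/d$. Join $u_\ell$ to the whole cloud of $\ell$ and to $u'_\ell$. We call the edge $u_\ell u'_\ell$ the \emph{switch} of $\ell$.
\end{enumerate}
The graph $G$ is simple and has $n\le2NB'=\poly(N)$ vertices. Its weights are within a factor $\poly(n)$ of each other. We rule out algorithms with at most
\[
q:=e^{d/64}\cdot rB'/4\ge e^{d/64}\cdot n/80=n^{1+\Omega(1/\log\log n)}
\]
queries. Note that $q\le N^2B'=B^2/N$.

An address $a$ makes $d$ of the $2d$ literals true. Let $\varphi(a)$ be the fraction of these $d$ literals whose switch is realized. Then $\min_a\varphi(a)$ is the fraction of the variables $x_i$ both of whose switches are realized. Its mean is $1/4$. Put $c_1:=c_0+1+(N-2r)/N$.

\begin{claim}\label{cl:wopt}
$\opt\le c^*:=c_1+\frac14+\frac r{2N}$.
\end{claim}

\begin{proof}
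Choose an address $a$ minimizing $\varphi$, looking only at the switches, and take the assignment from (P1). Select the following vertices.
\begin{itemize}[itemsep=0pt]
\item The clouds of all true literals, and the clouds of two corners of each triangle, omitting a corner whose literal is true. They weigh $c_0$.
\item The clouds of $V(R)\setminus V(M_a)$. They weigh $(N-2r)/N$.
\item Every $u_\ell$ such that $\ell$ is false or its switch is realized. They weigh $1+\varphi(a)$.
\end{itemize}
As $M_a$ is induced, every realized edge that is still uncovered lies in $\widetilde M_a$. One endpoint of each of these edges has expected total weight $r/(2N)$.
\end{proof}

Now fix the coins of the algorithm, and hence its query set. Let $\lambda(a)$ be the fraction of the edges of $\widetilde M_a$ that are realized or unqueried.

\begin{claim}\label{cl:decode}
Suppose that every $u_\ell$ has more than $B/3$ realized edges into the cloud of $\ell$. Then, for some address $a$, the output $C$ has weight at least
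\[
c_1+\varphi(a)+\frac rN\lambda(a)-o(1).
\]
\end{claim}

\begin{proof}
Consider two clouds that are adjacent in $\Gamma$. If both had more than an $N^{-1/2}$ fraction of their vertices outside $C$, then $C$ would miss more than $B^2/N\ge q$ edges. One of these would be unqueried, which is impossible.

Add to $C$ the rest of every cloud that has at most an $N^{-1/2}$ fraction outside $C$. This adds weight $o(1)$. Let $Y$ be the set of vertices of $\Gamma$ whose clouds now lie in $C$. By the previous paragraph, $Y$ is a vertex cover of $\Gamma$.

For each variable, choose one of its literals in $Y$ and make it true. Call the variable \emph{doubled} if both of its literals are in $Y$. Let $\eta$ be the fraction of clauses violated by this assignment. A violated clause either has all three corners in $Y$ or contains a doubled variable. So the literals and corners in $Y$ weigh at least
\begin{equation}\label{eq:surplus}
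c_0+A\eta+\sum_{\xi\text{ doubled}}b_\xi\ \ge\ c_0+\frac{\dist(x,a)}d+\frac{\dist(z,z(a))}N+\sum_{\xi\text{ doubled}}b_\xi,
\end{equation}
where $a$ is the address given by (P2). Call the terms after $c_0$ on the right the \emph{surplus}. We make the following charges, no two of which use the same weight.
\begin{itemize}
\item \emph{Each of the $N-2r$ vertices $v\in V(R)\setminus V(M_a)$ accounts for $1/N$.} If $v\in Y$, charge its cloud. Otherwise the positive literal $z_v$ is in $Y$. Then the variable $z_v$ is doubled or disagrees with $z(a)$, and we charge the surplus.
\item \emph{Each of the $d$ literals $\ell$ that $a$ makes false accounts for $1/d$.} If $\ell\in Y$, then its variable is doubled or disagrees with $a$, and we charge the surplus. If $\ell\notin Y$ and $u_\ell\in C$, charge $u_\ell$. In the remaining case $C$ contains more than a third of the cloud of $\ell$. This part weighs at least $1/d$, and it was not counted in \eqref{eq:surplus} because $\ell\notin Y$.
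\item \emph{Each literal $\ell$ that $a$ makes true and whose switch is realized accounts for $1/d$.} Indeed, $C$ contains $u_\ell$ or $u'_\ell$.
\item \emph{Each realized or unqueried edge of $\widetilde M_a$ accounts for $1/(NB')$.} Indeed, $C$ contains one of its endpoints.
\end{itemize}
Together with $c_0$, these charges sum to $c_1+\varphi(a)+\frac rN\lambda(a)$.
\end{proof}

\paragraph{Completing the proof.}
Call an address $a$ \emph{prepared} if more than a quarter of $\widetilde M_a$ is queried. The matchings are edge-disjoint, so at most $e^{d/64}$ addresses are prepared. They are chosen independently of the realization. For a fixed $a$, Hoeffding's inequality gives $\Pr[\varphi(a)<3/8]\le e^{-d/32}$. By Hoeffding's inequality and union bounds, all of the following hold with probability $1-o(1)$:
\begin{itemize}[itemsep=0pt]
\item the hypothesis of Claim~\ref{cl:decode};
\item $\varphi(a)\ge1/4-o(1)$ and $\lambda(a)\ge1/2-o(1)$ for every address $a$;
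\item $\varphi(a)\ge3/8$ for every prepared address $a$.
\end{itemize}
In this event, consider the address $a$ from Claim~\ref{cl:decode}. If it is prepared, the output weighs at least $c^*+1/8-o(1)$. If it is not, then $\lambda(a)\ge3/4$, and the output weighs at least $c^*+r/(4N)-o(1)$.

Since $r\ge N/10$, the expected weight is at least $c^*+1/40-o(1)$, uniformly over the coins. By Claim~\ref{cl:wopt}, $\opt\le c^*\le5A+7$. The theorem follows with $\eps_0:=1/(50(5A+7))$. \qed

\end{document}
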